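\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\monster}{\mathfrak U}
\newcommand{\F}{\mathbb F_2}
\newcommand{\restr}{\upharpoonright}
\DeclareMathOperator{\tp}{tp}
\DeclarePairedDelimiter{\set}{\{}{\}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{thm}[defin]{Theorem}
\newtheorem*{unnmdthm}{Theorem}
\newtheorem{pr}[defin]{Proposition}
\newtheorem{co}[defin]{Corollary}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{eg}[defin]{Example}
\newtheorem{rem}[defin]{Remark}
\newtheorem{question}[defin]{Question}

\title{Products of Definable\\ and Finitely Satisfiable Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

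\begin{document}
\maketitle

\begin{abstract}
We show that two Keisler measures which are both definable and finitely satisfiable need not commute, answering a question of Conant, Gannon and Hanson. The counterexample lives in a supersimple group of SU-rank $1$, which has finitely satisfiable generics and carries continuum many definable invariant measures.
\end{abstract}

The tensor product $\otimes$ of invariant types is in general not commutative, but a definable type always commutes with a finitely satisfiable one (see~\cite[Section~2.2]{simon}). Hrushovski, Pillay and Simon~\cite{hps} proved the same for Keisler measures in \textsf{NIP} theories. In those theories the measures that are simultaneously definable and finitely satisfiable, or \emph{dfs}, are precisely the generically stable ones.

Without \textsf{NIP}, generic stability is strictly stronger than being \emph{finitely approximated}, or \emph{fam}, which is in turn strictly stronger than being dfs~\cite{cg,cgh}. For the strongest of these notions there is now a robust theory, including closure under products~\cite{cghgs}. As for commutativity, Conant, Gannon and Hanson showed in~\cite{cgh} that a fam measure commutes with every definable measure. They also found a dfs type and a definable measure that do not commute, but in their example the second factor is not finitely satisfiable. This led them to ask~\cite[Section~5]{cgh}:
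\begin{center}
\emph{Do any two dfs global measures commute?}
\end{center}
We show that the answer is negative, and that the two products can be as far apart as possible.

\begin{unnmdthm}
There is an expansion of an infinite $\F$-vector space $G$ by unary predicates, one of which is called $U$, whose theory is supersimple of SU-rank $1$ and has the following properties.
\begin{enumerate}
\item There are dfs measures $\mu$ and $\nu$ such that the formula $U(x+y)$ has measure $0$ in $\mu_x\otimes\nu_y$ and measure $1$ in $\nu_y\otimes\mu_x$.
\item There is a dfs measure that does not commute with itself.
\item The group $G$ has finitely satisfiable generics. It carries continuum many translation-invariant dfs measures, no two of which commute, and no translation-invariant fam measure.
\end{enumerate}
\end{unnmdthm}

The last point should be compared with the theorem of Hrushovski and Pillay~\cite{hp} that, under \textsf{NIP}, a group with finitely satisfiable generics has exactly one invariant measure. Uniqueness survives in arbitrary theories if the group carries a generically stable invariant measure~\cite{cgk}; by our example, a dfs one is not enough.

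The construction resembles one of Mennuni~\cite{mennuni}. In order to show that $\otimes$ does not respect domination, he placed a generic hypergraph on the fibres of a quotient map, but only above certain configurations in the quotient, and arranged for a tensor product to create one of those configurations. Here the quotient is a compact group, and the predicate $U$ is generic only above a closed nowhere dense set $H$. The fibres outside $H$ supply the points needed for finite satisfiability. The product pushes $x+y$ into a fibre above $H$, where $U$ is decided by whichever factor is on the left.

Two ingredients are borrowed. Generic predicates are due to Chatzidakis and Pillay~\cite{cp}. The set $H$ is produced in the manner of the Toeplitz flows with several invariant measures of Oxtoby~\cite{oxtoby} and Williams~\cite{williams}. Our choice of $H$ is designed to handle translates by arbitrary elements of the compact group, as is necessary in a saturated model, and to give quantifier elimination.

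The paper is laid out in four sections. Section~\ref{sec:setup} collects the definitions. In Section~\ref{sec:theory} we build the theory and describe its types, and in Section~\ref{sec:cntrex} we prove the three points above, as Theorem~\ref{thm:main}, Corollary~\ref{co:self} and Theorem~\ref{thm:group}. The earlier examples known to us that separate dfs, fam and generic stability all have $\mathsf{TP}_2$, and in Section~\ref{sec:types} we show (Theorem~\ref{thm:types}) that both separations occur in SU-rank $1$ even for types. That section only depends on Section~\ref{sec:setup}.

\section{Definitions and Basic Facts}\label{sec:setup}
\subsection{Set-up}
We denote by $\monster$ a monster model of a complete $L$-theory, and by $M$ a small elementary submodel. Variables and parameters may be finite tuples. Superscripts enumerate sequences of parameters. If $\phi$ is a formula, $\phi^1$ stands for $\phi$ and $\phi^0$ for $\neg\phi$.

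A complete theory with infinite models is supersimple of SU-rank $1$ if and only if no nonalgebraic formula in a single variable divides over $\emptyset$. This is the only fact about simplicity that we use.

\subsection{Measures and Their Product}
A \emph{global measure} $\mu_x$ is a finitely additive probability measure on the $L(\monster)$-formulas in the variables $x$, up to equivalence. We identify it with the corresponding regular Borel probability measure on $S_x(\monster)$, and regard types as $\set{0,1}$-valued measures. See~\cite[Chapter~7]{simon} or~\cite{cgh} for background.

\begin{defin}
Let $\mu_x$ be a global measure.
\begin{enumerate}
\item It is \emph{definable over $M$} iff for every $\phi(x;y)\in L$ the map $\tp(b/M)\mapsto\mu(\phi(x;b))$ is well-defined and continuous on $S_y(M)$.
\item It is \emph{finitely satisfiable in $M$} iff every $L(\monster)$-formula of positive measure has a realisation in $M$.
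\item It is \emph{dfs over $M$} iff it has both of the previous properties.
\item It is \emph{fam over $M$} iff for all $\phi(x;y)\in L$ and $\delta>0$ there are $a^0,\ldots,a^{k-1}\in M$, not necessarily distinct, such that for all $b\in\monster$
\[
\abs[\Big]{\mu(\phi(x;b))-\frac1k\abs[\big]{\set{i<k\mid {}\models\phi(a^i;b)}}}<\delta.
\]
\end{enumerate}
We omit ``over $M$'' to mean ``over some small $M$''.
\end{defin}

\begin{defin}
Let $\mu_x$ be definable over $M$, let $\nu_y$ be a global measure, and let $\phi(x,y;c)\in L(\monster)$. The function $F(\tp(b/Mc))\coloneqq\mu(\phi(x,b;c))$ is continuous on $S_y(Mc)$, and we set
\[
(\mu_x\otimes\nu_y)(\phi(x,y;c))\coloneqq\int_{S_y(Mc)}F\,d\nu.
\]
Two definable measures \emph{commute} iff $\mu_x\otimes\nu_y=\nu_y\otimes\mu_x$.
\end{defin}

The next lemma is well-known (see~\cite{cg}); we include the short proof.

\begin{lemma}\label{lemma:product}
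If $\mu_x$ and $\nu_y$ are dfs over $M$, then so is $\mu_x\otimes\nu_y$.
\end{lemma}
\begin{proof}
Let $\phi(x,y;z)\in L$. The continuous function $\tp(bc/M)\mapsto\mu(\phi(x,b;c))$ is a uniform limit of linear combinations of characteristic functions of $L(M)$-formulas $\psi(y;z)$. For each such $\psi$ the value $\nu(\psi(y;c))$ is a continuous function of $\tp(c/M)$, and definability follows.

If $\phi(x,y;c)$ has positive measure, then the open set $\set{F>0}$ has positive $\nu$-measure. By regularity it contains a clopen set of positive measure, which has a realisation $b\in M$. Then $\mu(\phi(x,b;c))>0$, so $\phi(x,b;c)$ is realised in $M$ too.
\end{proof}

\section{A Generic Predicate over a Compact Group}\label{sec:theory}
\subsection{Marks and Holes}
Let $K$ be the compact group $\F^\omega$, and $h$ its Haar probability measure. For a finite binary sequence $s$, the \emph{cylinder} $[s]$ is the set of points of $K$ extending $s$.

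Fix $0<\epsilon<1/2$ and integers $2\le r_0<r_1<\ldots$ such that $\sum_m2^{1-r_m}\le\epsilon$. Set
\[
\ell_0\coloneqq0,\qquad \ell_{m+1}\coloneqq\ell_m+r_m2^{\ell_m}.
\]
For each $m$, partition the interval $[\ell_m,\ell_{m+1})$ into sets $B_s$ of size $r_m$, indexed by the $s\in\F^{\ell_m}$. We call these sets \emph{blocks}.

\begin{defin}
Let $e\in\F$. A point $\xi\in K$ \emph{receives the mark $e$ at stage $m$} iff it is constantly equal to $e$ on the block $B_{\xi\restr\ell_m}$. We denote by
\begin{itemize}
\item $N_m$ the set of points that receive a mark at stage $m$,
\item $V_e$ the set of points that receive some mark, and whose first mark is $e$, and
\item $H$ the set $K\setminus(V_0\cup V_1)$ of points that are never marked, which we call \emph{holes}.
\end{itemize}
\end{defin}

The marks that $\xi$ receives before stage $m$ only depend on $\xi\restr\ell_m$. In particular $V_0$ and $V_1$ are disjoint open sets. Note also that $0\in V_0$, and that $h(N_m)=2^{1-r_m}$, whence $h(V_0\cup V_1)\le\epsilon$.

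We need two properties of this construction. The first says that finitely many points can be translated simultaneously so as to escape all late marks. The second says that finitely many holes can be given any marks we like by a single small translation.

\begin{lemma}\label{lemma:escape}
Suppose that $2n<2^{r_m}$, that $s\in\F^{\ell_m}$, and that $\zeta^0,\ldots,\zeta^{n-1}\in K$. There is $\xi\in[s]$ such that no $\xi+\zeta^i$ is marked at any stage $k\ge m$.
\end{lemma}
\begin{proof}
Suppose that $k\ge m$ and $\xi\restr\ell_k$ has been chosen. For each $i$, the proportion of its extensions to length $\ell_{k+1}$ which put $\xi+\zeta^i$ in $N_k$ is $2^{1-r_k}$. As $n2^{1-r_k}<1$, some extension does this for no $i$. Choose it and continue.
\end{proof}

\begin{lemma}\label{lemma:fill}
Let $\xi^0,\ldots,\xi^{n-1}\in K$ be pairwise distinct, and let $e_0,\ldots,e_{n-1}\in\F$ be such that $\xi^i\notin V_{1-e_i}$ for all $i$. For every $\ell<\omega$ there is $\tau\in K$, vanishing on the first $\ell$ coordinates, such that $\xi^i+\tau\in V_{e_i}$ for all $i$.
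\end{lemma}
\begin{proof}
Take $m$ so large that $\ell_m\ge\ell$, that the sequences $s^i\coloneqq\xi^i\restr\ell_m$ are pairwise distinct, and that each $\xi^i$ which is not a hole is marked before stage $m$. The blocks $B_{s^i}$ are pairwise disjoint. For each $i$, define $\tau$ on $B_{s^i}$ so that $\xi^i+\tau$ is constantly $e_i$ there, and let $\tau$ vanish elsewhere.

Adding $\tau$ changes no mark before stage $m$. If $\xi^i$ is not a hole, it lies in $V_{e_i}$, and therefore so does $\xi^i+\tau$. If $\xi^i$ is a hole, then $\xi^i+\tau$ is first marked at stage $m$, and the mark is $e_i$.
\end{proof}

\subsection{The Theory}
Let $L\coloneqq\set{+,0,U}\cup\set{P_n\mid n<\omega}$, where $U$ and the $P_n$ are unary predicates. For an element $a$ of an $L$-structure, define $\pi(a)\in K$ by letting $\pi(a)(n)=1$ iff $P_n(a)$ holds. The group $K$ is not a sort, and $\pi$ is only an abbreviation.

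\begin{defin}\label{defin:T}
Let $T$ be the $L$-theory with the following axioms.
\begin{enumerate}[label=(\Roman*)]
\item\label{ax:vs} The universe $G$ is an $\F$-vector space, and $\pi$ is additive.
\item\label{ax:forced} For $e\in\F$, if $\pi(x)\in V_e$ then $U^e(x)$.
\item\label{ax:ext} Let $2n<2^{r_m}$, $s\in\F^{\ell_m}$ and $e_0,\ldots,e_{n-1}\in\F$. Suppose that $b^0,\ldots,b^{n-1}$ are pairwise distinct, and that for no $i$ the cylinder $[s]+\pi(b^i)$ is included in $V_{1-e_i}$. Then there are infinitely many $x$ such that
\[
\pi(x)\in[s]\land\bigwedge_{i<n}U^{e_i}(x+b^i).
\]
\end{enumerate}
\end{defin}

These are first-order schemes: \ref{ax:forced} has one axiom for each cylinder included in $V_e$, and the hypothesis on cylinders in~\ref{ax:ext} only involves the first $\ell_m$ coordinates of the $\pi(b^i)$. By the case $n=0$ of~\ref{ax:ext}, the image under $\pi$ of any model is dense in $K$.

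\begin{defin}
Let $A$ be a subset of a model of $T$. A pair $(\xi,f)$, with $\xi\in K$ and $f\colon A\to\F$, is \emph{admissible} iff $\xi+\pi(a)\notin V_{1-f(a)}$ for every $a\in A$. For such a pair, put
\[
q_{\xi,f}(x)\coloneqq\set{P_n^{\xi(n)}(x)\mid n<\omega}\cup\set{x\ne a\land U^{f(a)}(x+a)\mid a\in A}.
\]
\end{defin}

\begin{pr}\label{pr:T}\leavevmode
\begin{enumerate}
\item $T$ is consistent.
\item\label{pt:adm} If $(\xi,f)$ is admissible, then $q_{\xi,f}$ is consistent.
\item $T$ is complete and eliminates quantifiers.
\item\label{pt:types} If $A$ is a subspace, the $1$-types over $A$ which are not realised in $A$ are exactly those axiomatised by the $q_{\xi,f}$, for $(\xi,f)$ admissible.
\item $T$ is supersimple of SU-rank $1$.
\end{enumerate}
\end{pr}
\begin{proof}\leavevmode
\begin{enumerate}
\item The zero space, with $\neg U(0)$, satisfies~\ref{ax:vs} and~\ref{ax:forced}. Let $A$ be a structure satisfying these two schemes, and consider an instance of~\ref{ax:ext} whose hypothesis holds of $b^0,\ldots,b^{n-1}\in A$. Apply Lemma~\ref{lemma:escape} to the $\pi(b^i)$ to obtain $\xi\in[s]$. If $\xi+\pi(b^i)$ were in $V_{1-e_i}$, its first mark would come before stage $m$, so the whole of $[s]+\pi(b^i)$ would be included in $V_{1-e_i}$. Hence $\xi+\pi(b^i)\notin V_{1-e_i}$.

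Extend $A$ to $A\oplus\F c$, with $\pi(c)\coloneqq\xi$. Declare $U^{e_i}(c+b^i)$ for each $i$, which is compatible with~\ref{ax:forced} by the above. On the remaining points of $c+A$, let $U$ hold exactly when the image under $\pi$ is in $V_1$. The result satisfies~\ref{ax:vs} and~\ref{ax:forced}, and $c$ is a new witness. The union of a countable chain of such extensions, in which every instance is treated infinitely often, is a model of $T$.

\item A finite part of $q_{\xi,f}$ mentions finitely many predicates $P_j$ and finitely many distinct $a^0,\ldots,a^{n-1}\in A$. Choose $m$ such that $2n<2^{r_m}$ and all of these $j$ are below $\ell_m$, and let $s\coloneqq\xi\restr\ell_m$. The cylinder $[s]+\pi(a^i)$ contains the point $\xi+\pi(a^i)$, which is outside $V_{1-f(a^i)}$. Thus~\ref{ax:ext} applies, and it provides a witness different from all the $a^i$.

\item We show that the isomorphisms between finite subspaces of two $\omega$-saturated models have the back-and-forth property. There is at least one, since $0\in V_0$ forces $\neg U(0)$. Let $\sigma\colon A\to A'$ be such an isomorphism and let $c\notin A$. Set $\xi\coloneqq\pi(c)$, and define $f$ on $A'$ by requiring $U^{f(\sigma(a))}(c+a)$. By~\ref{ax:forced} the pair $(\xi,f)$ is admissible, so $q_{\xi,f}$ has a realisation $c'$ in the second model. Sending $c$ to $c'$ extends $\sigma$ to $A\oplus\F c$.

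\item By~\ref{ax:forced}, every element outside $A$ satisfies some $q_{\xi,f}$. Every term in $x$ over $A$ is equivalent to $a$ or to $x+a$, for some $a\in A$. Therefore $q_{\xi,f}$ decides all atomic formulas, and we conclude by the previous two points.

\item Let $\phi(x;b)$ be nonalgebraic, with $\abs x=1$. By point~\ref{pt:types}, it is implied by some $q_{\xi,f}$ over the span of $b$. Let $(b^j)_{j<\omega}$ be indiscernible with $b^0=b$. For every $j$ and every linear term $t$, set $f'(t(b^j))\coloneqq f(t(b))$.

To see that $f'$ is well-defined, suppose that $t(b^j)=u(b^k)$. If $j=k$, then $t(b)=u(b)$. If $j<k$, indiscernibility gives $t(b^0)=u(b^2)=t(b^1)$, so $t$ is constant along the sequence; hence $t(b^k)=u(b^k)$, and again $t(b)=u(b)$. As $\pi(t(b^j))=\pi(t(b))$, the pair $(\xi,f')$ is admissible. By point~\ref{pt:adm} the set $q_{\xi,f'}$ is consistent, and it implies every $\phi(x;b^j)$. So $\phi(x;b)$ does not divide over $\emptyset$.\qedhere
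\end{enumerate}
\end{proof}

\section{Counterexamples}\label{sec:cntrex}
Throughout this section we work in $T$, and $M$ is an arbitrary small model.

\subsection{A Supply of dfs Measures}
For $e\in\F$, let $g_e\colon K\to\F$ be the function with value $0$ on $V_0$, value $1$ on $V_1$, and value $e$ on $H$.

\begin{defin}
For $\xi\in K$ and $e\in\F$, let $p^e_\xi$ be the global type $q_{\xi,f}$, where $f\colon\monster\to\F$ is given by $f(b)\coloneqq g_e(\xi+\pi(b))$.
\end{defin}

The pair $(\xi,f)$ is admissible, so $p^e_\xi$ is consistent and complete by Proposition~\ref{pr:T}. In words, $p^e_\xi$ lies above $\xi$, and gives $U(x+b)$ the truth value $e$ whenever the axioms leave a choice.

\begin{pr}\label{pr:fs}
Every $p^e_\xi$ is finitely satisfiable in $M$.
\end{pr}
\begin{proof}
Each formula of $p^e_\xi$ is implied by one of the form
\begin{equation}\label{eq:basic}
\pi(x)\in[\xi\restr\ell]\land\bigwedge_{i<n}\bigl(x\ne b^i\land U^{e_i}(x+b^i)\bigr),
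\end{equation}
where $b^i\in\monster$ and $e_i=g_e(\xi+\pi(b^i))$. The points $\xi+\pi(b^i)$ may have repetitions, but equal points have the same $e_i$. We may therefore apply Lemma~\ref{lemma:fill} to the distinct ones, and obtain that the open set
\[
O\coloneqq\set{\eta\in[\xi\restr\ell]\mid\eta+\pi(b^i)\in V_{e_i}\text{ for all }i<n}
\]
is nonempty. Since $K$ has no isolated points and $\pi(M)$ is dense, there is $a\in M$ such that $\pi(a)$ is in $O$ and differs from every $\pi(b^i)$. By~\ref{ax:forced}, this $a$ satisfies~\eqref{eq:basic}.
\end{proof}

The functions $g_e$ are discontinuous at the holes, and this prevents the types $p^e_\xi$ from being definable. We repair this by averaging over $\xi$.

\begin{defin}
A Borel probability measure $\lambda$ on $K$ is \emph{spread} iff
\[
\sum_{m<\omega}\,\sup_{\zeta\in K}\lambda(N_m+\zeta)<\infty.
\]
For such a $\lambda$ and $e\in\F$, define the global measure $\mu^e_\lambda$ by
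\[
\mu^e_\lambda(\phi(x;b))\coloneqq\lambda\bigl(\set{\xi\in K\mid\phi(x;b)\in p^e_\xi}\bigr).
\]
\end{defin}

The set on the right is Borel by quantifier elimination, because $g_e$ is a Borel function.

\begin{pr}\label{pr:dfs}
If $\lambda$ is spread, then $\mu^0_\lambda$ and $\mu^1_\lambda$ are dfs over $M$.
\end{pr}
\begin{proof}
A formula of positive $\mu^e_\lambda$-measure belongs to some $p^e_\xi$, so finite satisfiability follows from Proposition~\ref{pr:fs}.

For definability, let $g_{e,k}(\eta)$ be the first mark of $\eta$ if $\eta$ is marked before stage $k$, and $e$ otherwise. This only depends on $\eta\restr\ell_k$, and it agrees with $g_e(\eta)$ outside $\bigcup_{m\ge k}N_m$.

Let $\phi(x;y)\in L$, which we may take to be quantifier-free, and let $U(x+t_i(y))$, for $i<n$, list its atomic subformulas in which both $U$ and $x$ occur. In $p^e_\xi$, an equation $x=t(b)$ is always false, and $P_j(x+t(b))$ is decided by $\xi(j)$ and $P_j(t(b))$. Hence the truth value of ``$\phi(x;b)\in p^e_\xi$'' is a fixed Boolean function of finitely many coordinates of $\xi$, finitely many atomic formulas in $b$, and the $n$ values $g_e(\xi+\pi(t_i(b)))$.

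Replace $g_e$ with $g_{e,k}$ in this Boolean function, and let $F_k(b)$ be the $\lambda$-measure of the set of $\xi$ for which the result is true. Then $F_k(b)$ only depends on the truth values of finitely many $L$-formulas at $b$, so it is a continuous function of $\tp(b/M)$. Moreover, for every $b\in\monster$,
\[
\abs[\big]{\mu^e_\lambda(\phi(x;b))-F_k(b)}\le n\sum_{m\ge k}\,\sup_{\zeta\in K}\lambda(N_m+\zeta).
\]
The right-hand side does not depend on $b$ and tends to $0$. Thus $\mu^e_\lambda(\phi(x;b))$ is a uniform limit of continuous functions of $\tp(b/M)$.
\end{proof}

\begin{lemma}\label{lemma:integral}
If $\lambda$ and $\lambda'$ are spread and $e,e'\in\F$, then
\[
\bigl((\mu^e_\lambda)_x\otimes(\mu^{e'}_{\lambda'})_y\bigr)(U(x+y))=\int_K\int_Kg_e(\xi+\eta)\,d\lambda(\xi)\,d\lambda'(\eta).
\]
\end{lemma}
\begin{proof}
By definition, $\mu^e_\lambda(U(x+b))=\int_Kg_e(\xi+\pi(b))\,d\lambda(\xi)$. This only depends on $\pi(b)$. The pushforward of $\mu^{e'}_{\lambda'}$ to $K$ is $\lambda'$, since the two agree on cylinders, and the conclusion follows.
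\end{proof}

Note that $e'$ does not appear on the right-hand side: the holes are filled by the left factor alone.

\subsection{Commutativity}
Let $K_0$ be the closed subgroup of those $\xi\in K$ which, in every block, take the same value at the two least elements. Let $K_1$ be its coset consisting of those $\xi$ which, in every block, take different values at the two least elements. No point of $K_1$ is constant on a block, hence
\begin{equation}\label{eq:holes}
K_0+K_1=K_1\subseteq H.
\end{equation}
Let $\lambda_0$ be the Haar probability measure of $K_0$, and $\lambda_1$ its translate to $K_1$.

\begin{lemma}\label{lemma:spread}
The measures $\lambda_0$ and $\lambda_1$ are spread.
\end{lemma}
\begin{proof}
Under either measure, the restrictions of $\xi$ to the different blocks are independent, and the restriction to a block of size $r_m$ is uniformly distributed on a set of $2^{r_m-1}$ vectors. Fix $\zeta\in K$ and condition on $\xi\restr\ell_m$. The event $\xi+\zeta\in N_m$ then says that the restriction of $\xi$ to one specific block in $[\ell_m,\ell_{m+1})$ is one of two specific vectors. Therefore $\lambda_i(N_m+\zeta)\le2^{2-r_m}$, and these bounds are summable.
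\end{proof}

\begin{thm}\label{thm:main}
The measures $\mu\coloneqq\mu^0_{\lambda_0}$ and $\nu\coloneqq\mu^1_{\lambda_1}$ are dfs over every small model, and
\[
(\mu_x\otimes\nu_y)(U(x+y))=0,\qquad(\nu_y\otimes\mu_x)(U(x+y))=1.
\]
\end{thm}
\begin{proof}
They are dfs by Lemma~\ref{lemma:spread} and Proposition~\ref{pr:dfs}. By Lemma~\ref{lemma:integral}, the two values are the integrals of $g_0(\xi+\eta)$ and of $g_1(\xi+\eta)$ respectively, where $\xi$ ranges in $K_0$ and $\eta$ in $K_1$. By~\eqref{eq:holes}, the first integrand is constantly $0$ and the second is constantly $1$.
\end{proof}

\begin{co}\label{co:self}
There are a dfs measure $\kappa$ and an $L$-formula $\phi(x,y)$ such that
\[
(\kappa_x\otimes\kappa_y)\bigl(\phi(x,y)\land\neg\phi(y,x)\bigr)=1.
\]
In particular, $\kappa$ does not commute with itself.
\end{co}
\begin{proof}
Let $x=(x_0,x_1)$ and $\kappa_x\coloneqq\mu_{x_0}\otimes\nu_{x_1}$. This is dfs by Lemma~\ref{lemma:product}, and its marginals are $\mu$ and $\nu$. Take $\phi(x,y)\coloneqq U(x_1+y_0)$. Then
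\begin{align*}
(\kappa_x\otimes\kappa_y)(\phi(x,y))&=(\nu_{x_1}\otimes\mu_{y_0})(U(x_1+y_0))=1,\\
(\kappa_x\otimes\kappa_y)(\phi(y,x))&=(\mu_{x_0}\otimes\nu_{y_1})(U(x_0+y_1))=0.\qedhere
\end{align*}
\end{proof}

Since $T$ has continuum many $1$-types over $\emptyset$, our example leaves the following unanswered.

\begin{question}
Do dfs measures commute in every $\omega$-categorical theory?
\end{question}

\subsection{Invariant Measures}
Recall from~\cite{hpp} that a definable group has \emph{finitely satisfiable generics}, or \emph{fsg}, iff there are a global type $p$ in the group and a small model in which every left translate of $p$ is finitely satisfiable. We call a global measure on $G$ \emph{translation-invariant} iff it is fixed by translation by every element of $\monster$.

\begin{thm}\label{thm:group}\leavevmode
\begin{enumerate}
\item The group $G$ has fsg.
\item For every $\alpha\in[\epsilon,1-\epsilon]$ there is a translation-invariant dfs measure $\rho^\alpha$ on $G$ with $\rho^\alpha(U(x))=\alpha$. If $\alpha\ne\beta$, then $\rho^\alpha$ and $\rho^\beta$ do not commute.
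\item No translation-invariant measure on $G$ is fam.
\end{enumerate}
\end{thm}
\begin{proof}\leavevmode
\begin{enumerate}
\item If $c\models p^e_\xi$ and $a,b\in\monster$, then $\pi(c+a)=\xi+\pi(a)$, and the truth value of $U(c+a+b)$ is $g_e(\xi+\pi(a)+\pi(b))$. Hence
\begin{equation}\label{eq:translate}
a+p^e_\xi=p^e_{\xi+\pi(a)},
\end{equation}
and we conclude by Proposition~\ref{pr:fs}.

\item As $h(N_m+\zeta)=2^{1-r_m}$, the measure $h$ is spread, so $\mu^0_h$ and $\mu^1_h$ are dfs over $M$. They are translation-invariant by~\eqref{eq:translate}, and
\begin{equation}\label{eq:gap}
\mu^0_h(U(x))=h(V_1)\le\epsilon,\qquad\mu^1_h(U(x))=1-h(V_0)\ge1-\epsilon.
\end{equation}
Convex combinations preserve translation-invariance and being dfs over $M$, so we may take a suitable one as $\rho^\alpha$. For every $b$ we have $\rho^\alpha(U(x+b))=\alpha$. Thus $U(x+y)$ has measure $\alpha$ in $\rho^\alpha_x\otimes\rho^\beta_y$, and measure $\beta$ in $\rho^\beta_y\otimes\rho^\alpha_x$.

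\item Suppose that $\rho$ is translation-invariant and fam, and let $\gamma\coloneqq\rho(U(x))$. Given $\delta>0$, there are $a^0,\ldots,a^{k-1}$ such that, for every $b\in\monster$, the proportion of $i<k$ satisfying $U(a^i+b)$ is within $\delta$ of $\gamma$. Integrate in $b$ with respect to $\mu^e_h$. Since $\mu^e_h(U(a^i+y))=\mu^e_h(U(y))$ for each $i$, we get $\abs{\mu^e_h(U(y))-\gamma}\le\delta$. This holds for both values of $e$, which contradicts~\eqref{eq:gap} as soon as $2\delta<1-2\epsilon$.\qedhere
\end{enumerate}
\end{proof}

So fsg alone does not give uniqueness of an invariant measure. As $G$ is abelian, the example says nothing about existence.

\begin{question}
Does every fsg group, in an arbitrary theory, carry a left-invariant Keisler measure?
\end{question}

\section{Types in SU-rank One}\label{sec:types}
Theorem~\ref{thm:group} separates dfs from fam for measures in a theory of SU-rank $1$. Although dfs types always commute with each other, they can also fail to be fam in such a theory, as we now show. Recall (see~\cite{acp,cg}) that if a type is generically stable over $M$, then no formula can split one of its Morley sequences over $M$ into two infinite parts.

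We modify the Random Graph by restricting the traces of neighbourhoods on some finite sets of constants. The restrictions involve more and more constants at a time, so that any given formula only notices finitely many of them.

\begin{defin}\label{defin:system}
A \emph{trace system} is a sequence $\mathcal S=(X_n,\mathcal F_n)_{n\ge1}$, where the $X_n$ are pairwise disjoint finite sets and $\mathcal F_n$ is a family of subsets of $X_n$ such that
\begin{enumerate}
\item $\mathcal F_n$ is closed under subsets and contains all subsets of $X_n$ of size at most $n$, and
\item $X_n$ is not the union of $n$ members of $\mathcal F_n$.
\end{enumerate}
The language of the theory $T_{\mathcal S}$ consists of a binary relation $E$ and a constant for each element of $\bigcup_nX_n$. Its axioms say the following.
\begin{enumerate}[label=(\alph*)]
\item\label{ax:graph} $E$ is a graph, and the constants are pairwise distinct and nonadjacent.
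\item\label{ax:trace} For each $n$, the set of neighbours in $X_n$ of any vertex belongs to $\mathcal F_n$.
\item\label{ax:rg} Let $e_0,\ldots,e_{k-1}\in\set{0,1}$. If $b^0,\ldots,b^{k-1}$ are pairwise distinct and $\set{b^i\mid e_i=1}\cap X_n\in\mathcal F_n$ whenever $1\le n<k$, then infinitely many $x$ satisfy $\bigwedge_{i<k}E^{e_i}(x,b^i)$.
\end{enumerate}
\end{defin}

The hypothesis of~\ref{ax:rg} mentions finitely many constants, so it is first-order. The corresponding condition for $n\ge k$ holds automatically.

\begin{pr}\label{pr:graph}
Let $\mathcal S$ be a trace system.
\begin{enumerate}
\item $T_{\mathcal S}$ is consistent and complete, eliminates quantifiers, and is supersimple of SU-rank $1$.
\item The global type $p(x)\coloneqq\set{x\ne b\land\neg E(x,b)\mid b\in\monster}$ is dfs, but not generically stable.
\end{enumerate}
\end{pr}
\begin{proof}\leavevmode
\begin{enumerate}
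\item An instance of~\ref{ax:rg} can be witnessed, preserving~\ref{ax:graph} and~\ref{ax:trace}, by adding a new vertex adjacent exactly to the $b^i$ with $e_i=1$. Starting from the constants and iterating yields a model. By~\ref{ax:rg} and compactness, we have the following.
\begin{enumerate}[label=$(*)$]
\item If $A$ contains the constants, and $D\subseteq A$ is such that $D\cap X_n\in\mathcal F_n$ for all $n$, then it is consistent for a vertex outside $A$ to have $D$ as its set of neighbours in $A$.
\end{enumerate}
By~\ref{ax:trace}, every quantifier-free type over $A$ of a vertex outside $A$ has this form. Back-and-forth between finitely generated substructures of $\omega$-saturated models now gives quantifier elimination and completeness.

Let $\phi(x;b)$ be nonalgebraic, with $\abs x=1$, and extend it to a nonalgebraic type $q(x;b)$ over $b$. Let $(b^j)_{j<\omega}$ be indiscernible, with $b^0=b$. If $b^j_u=b^k_v$ for some $j<k$, then $b^0_u=b^2_v=b^1_u$, so the $u$-th coordinate is the same along the whole sequence, and $b_u=b_v$. A coordinate named by a constant is likewise the same along the sequence. Hence the types $q(x;b^j)$ make compatible demands, and prescribe the same neighbours among the constants. By $(*)$ their union is consistent, so $\phi(x;b)$ does not divide over $\emptyset$.

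\item By $(*)$ and quantifier elimination, $p$ is a complete type, definable over $\emptyset$. Given $b^0,\ldots,b^{k-1}\in\monster$, with $k\ge1$, let $n\coloneqq2k$. The $k$ sets of neighbours of the $b^i$ in $X_n$, and the $k$ sets $\set{b^i}\cap X_n$, all belong to $\mathcal F_n$. They cannot cover $X_n$, so some constant is different from and nonadjacent to every $b^i$. Thus $p$ is finitely satisfiable in every model.

The terms of a Morley sequence of $p$ indexed on $\omega$ are pairwise distinct, and none of them is a constant. By $(*)$, some vertex is adjacent exactly to those of even index, so $p$ is not generically stable.\qedhere
\end{enumerate}
\end{proof}

The type $p$ is the analogue of the fam type of the generic triangle-free graph studied in~\cite{cg}. In the second example below, the use of sets of half size to prevent finite approximation is adapted from~\cite{cgh}.

\begin{eg}\label{eg:fam}
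Let $\abs{X_n}=n^2+1$, and let $\mathcal F_n$ consist of the subsets of size at most $n$. This is a trace system, and we claim that $p$ is fam.

Let $\phi(x;y)$ be quantifier-free. Up to symmetry, and apart from the trivial $x=x$ and $E(x,x)$, its atomic subformulas involving $x$ have the form $E(x,t)$ or $x=t$, where $t$ is a constant or a variable from $y$. Say there are $k$ of them. For any $b$, each of them holds of at most $n$ elements of $X_n$. So for all but at most $kn$ elements $a\in X_n$ we have $\models\phi(a;b)$ if and only if $\phi(x;b)\in p$. The claim follows, since $kn/(n^2+1)$ tends to $0$.
\end{eg}

\begin{eg}\label{eg:nonfam}
Let $X_n$ be the set of subsets of $\set{0,\ldots,4n-1}$ of size $2n$. For $j<4n$, call $\set{a\in X_n\mid j\in a}$ a \emph{star}. Let $\mathcal F_n$ consist of the subsets of stars and of the subsets of $X_n$ of size at most $n$. Any $n$ stars leave at least $\binom{3n}{2n}\ge3^n>n^2$ points uncovered, so this is a trace system. We claim that $p$ is not fam.

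Let $a^0,\ldots,a^{k-1}\in\monster$. Each point of $X_n$ lies in exactly half of the stars. By averaging, for each $n$ there is a star which contains $a^i$ for at least half of the indices $i$ such that $a^i\in X_n$. By $(*)$, there is $b\in\monster$ adjacent to all points of the chosen stars, and to all the $a^i$ which are not constants. Then $E(a^i,b)$ holds for at least half of the $i<k$, whereas $\neg E(x,b)\in p$.
\end{eg}

Putting together Proposition~\ref{pr:graph} and the two examples, we obtain the following.

\begin{thm}\label{thm:types}
There is a supersimple theory of SU-rank $1$ with a fam type that is not generically stable, and there is one with a dfs type that is not fam. Both can be taken to be theories of graphs with constants.
\end{thm}

\end{document}
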